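\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}

\title{Correction terms for the width of random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After scaling by $\sqrt n$, the width of a critical Galton--Watson tree
with $n$ vertices converges in law to a multiple of the maximum of a
Brownian excursion. We find the next two terms for its distribution
function and for all of its moments, assuming only a third moment for the
offspring law. The exact rate of convergence is $n^{-1/4}$. For a uniform
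rooted labelled tree, the expected width is
$\sqrt{\pi n/2}-(0.6484\ldots)n^{1/4}+0.1681\ldots+O(n^{-1/4})$.
\end{abstract}

\section{Introduction and main results}

Let $\xi$ be a non-negative integer random variable with mean one and
variance $\sigma^2\in(0,\infty)$; let $\T$ be a Galton--Watson tree with
offspring distributed as $\xi$; and let $Z_k$ be the size of its $k$th
generation, with $Z_0=1$. The size and the width of the tree are
\[
|\T|=\sum_{k\ge0}Z_k\qquad\mbox{and}\qquad W=\max_{k\ge0}Z_k .
\]
Let $W_n$ have the conditional law of $W$ given $|\T|=n$. If $d$ is the
greatest common divisor of the support of $\xi$, we consider only large
$n\equiv1\pmod d$, and then $W_n$ is a multiple of $d$. Poisson offspring
give uniform rooted labelled trees, geometric offspring give uniform plane
trees, and offspring uniform on $\{0,2\}$ give uniform full binary trees.

As $n\to\infty$, $W_n/(\sigma\sqrt n)\Rightarrow M$, the maximum of a
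standard Brownian excursion; see Drmota and Gittenberger~\cite{dg97} and
Kersting~\cite{ke98}. The distribution function of $M$ vanishes for
$s\le0$, and for $s>0$ it is
\begin{equation}\label{theta}
\Theta(s)=\sum_{j\in\Z}(1-4j^2s^2)e^{-2j^2s^2}
=\frac{\sqrt2\,\pi^{5/2}}{s^3}\sum_{k\ge1}k^2e^{-\pi^2k^2/(2s^2)} .
\end{equation}
Its moments of all real orders are finite. With removable singularities
filled in, they are
\[
\mu_p=EM^p=2^{-p/2}p(p-1)\Gamma(p/2)\zeta(p);
\]
see Biane, Pitman and Yor~\cite{bpy01}.

The problem of estimating $EW_n$ goes back to Odlyzko and
Wilf~\cite{ow87}, who placed it between multiples of $\sqrt n$ and
$\sqrt{n\log n}$ for labelled trees. For the same trees, Chassaing and
Marckert~\cite{cm01} proved that
\begin{equation}\label{cm}
EW_n=\sqrt{\pi n/2}+O\bigl(n^{1/4}\sqrt{\log n}\bigr),
\end{equation}
with similar bounds for higher moments. Binary trees are treated by
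Chassaing, Marckert and Yor~\cite{cmy00}. The relation
$EW_n^p\sim\mu_p(\sigma\sqrt n)^p$ was obtained by Drmota and
Gittenberger~\cite{dg04} when $\xi$ has an exponential moment, and by
Addario-Berry, Devroye and Janson~\cite{adj13} when it has finite variance.
Later work, such as \cite{abhk} and \cite{dk25}, bounds the order of
magnitude of the width under weaker assumptions. To our knowledge, the true
order of the error in \eqref{cm} has remained open, and a second term for
$EW_n$ has not been established for any offspring law. We determine the
second and third terms.

Put $X=\xi-1$ and $\kappa=EX^3=E\xi(\xi-1)(\xi-2)\ge0$. Define
\begin{equation}\label{bdef}
\beta=-\frac{\zeta(1/2)}{\sqrt{2\pi}}=0.5825\ldots,\qquad
b=\frac{\kappa}{6\sigma^2}-\frac{\sigma^2(1-\beta^2)}4,
\end{equation}
and the corrected level
\[
\ell(x)=x+\beta\sigma\sqrt x+b+d/2 .
\]
Errors will be measured by
\[
\delta(u)=E\bigl[|X|^3\min\{1,|X|/u\}\bigr],\qquad
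\delta_n=\delta(n^{1/4}).
\]
Then $\delta_n\to0$ if $E\xi^3<\infty$, and $\delta_n=O(n^{-1/4})$ if
$E\xi^4<\infty$.

\begin{thm}\label{thm:main}
Assume $E\xi=1$, $\sigma^2>0$ and $E\xi^3<\infty$. There are constants
$C,c>0$ such that
\[
\biggl|P(W_n\le x)-\Theta\biggl(\frac{\ell(x)}{\sigma\sqrt n}\biggr)\biggr|
\le\frac{C\delta_n}{\sqrt n}
\exp\biggl(-\frac{cx}{\sqrt n}-\frac{cn}{x^2}\biggr)
\]
for all large $n\equiv1\pmod d$ and all positive multiples $x$ of $d$.
\end{thm}

Expanding $\Theta$ gives a series of Edgeworth type. Here $\{u\}$ is the
fractional part of $u$.

\begin{cor}\label{cor:edge}
Let $\xi$ be as in Theorem~\ref{thm:main}, and put $A=\sigma\sqrt n$. For
some $c>0$, uniformly in $s>0$,
\begin{align*}
P(W_n\le As)={}&\Theta(s)+\frac{\beta\sigma\sqrt s\,\Theta'(s)}{\sqrt A}
+\frac{\bigl(b+d/2-d\{As/d\}\bigr)\Theta'(s)
+\beta^2\sigma^2s\,\Theta''(s)/2}{A}\\
&+O\bigl(\delta_nA^{-1}e^{-cs-c/s}\bigr).
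\end{align*}
\end{cor}

So the Kolmogorov distance between $W_n/A$ and $M$ is asymptotic to
$\beta\sqrt\sigma\,n^{-1/4}\max_s\sqrt s\,\Theta'(s)$. Taking differences
also gives $P(W_n=x)=(d/A)\Theta'(x/A)+o(1/A)$, uniformly for $x\in d\Z$.

\begin{cor}\label{cor:mom}
Let $\xi$ be as in Theorem~\ref{thm:main}, and put $A=\sigma\sqrt n$. For
every $p>0$,
\[
EW_n^p=\mu_pA^p-p\beta\sigma\mu_{p-1/2}A^{p-1/2}
+p\biggl(\frac{p\beta^2\sigma^2}2-b\biggr)\mu_{p-1}A^{p-1}
+O(\delta_nA^{p-1}).
\]
In particular,
\begin{equation}\label{mean}
EW_n=\sigma\sqrt{\frac{\pi n}2}
-\frac{\Gamma(1/4)\zeta(1/2)^2}{2^{11/4}\sqrt\pi}\,\sigma^{3/2}n^{1/4}
+\frac{\sigma^2(1+\beta^2)}4-\frac{\kappa}{6\sigma^2}+O(\delta_n).
\end{equation}
\end{cor}

The moment assumption is just what is needed to write down the constant
term. For labelled trees $\sigma=\kappa=1$, and \eqref{mean} is the formula
in the abstract. The corrections matter even for very small trees. The
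mean width of a rooted labelled tree with six vertices is $2.1875$; the
leading term gives $3.070$, and the three terms give $2.223$.

The level $\ell(x)$ also has a meaning for the unconditioned tree.
Lindvall~\cite{li76} showed that $P(W>x)\sim1/x$, and we obtain the
following refinement.

\begin{thm}\label{thm:lind}
Let $\xi$ be as in Theorem~\ref{thm:main}. As $x\to\infty$ through
multiples of $d$,
\[
\frac1{P(W>x)}=\ell(x)+O\bigl(\delta(\sqrt x)\bigr).
\]
\end{thm}

To see where these corrections come from, explore the tree breadth first.
Let $X_1,X_2,\ldots$ be independent copies of $X$, with partial sums $S_j$
and $S_0=0$. The generation sizes can be constructed by
\begin{equation}\label{bfs}
t_0=0,\qquad Z_k=1+S_{t_k},\qquad t_{k+1}=t_k+Z_k .
\end{equation}
Thus $W$ is the maximum of a random walk that is only inspected at the
times $t_k$. Near level $x$, the increment between inspections has
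standard deviation about $\sigma\sqrt x$. Chernoff~\cite{ch65} and
Siegmund~\cite{si79} showed that discrete inspection of Brownian motion
acts like a shift of the barrier by $\beta$ standard deviations, and Gobet
and Menozzi~\cite{gm10} extended this to Euler schemes for diffusions. This
accounts for the term $\beta\sigma\sqrt x$. Those results do not apply
here, because we condition on an event with probability of order
$n^{-3/2}$. The constant $b$ also lies one order deeper, where the skewness
of a generation and the change of its variance near the barrier both
contribute.

Fix $x$, write $r=\sigma\sqrt x$ and $L=\ell(x)$, and define
\[
\nu=\min\{k:Z_k=0\mbox{ or }Z_k>x\},\qquad R=(Z_\nu-L)1\{Z_\nu>x\}.
\]
Then $\{|\T|=n,W\le x\}=\{t_\nu=n,Z_\nu=0\}$. For a bounded function $F$,
let
\[
\LL F(m,y)=EF(m-1,y+X)-F(m,y),\qquad y\ge1 .
\]
Since $t_\nu$ is a stopping time for the walk, with finite mean by
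Lemma~\ref{lem:occ} below,
\begin{equation}\label{tele}
EF(n-t_\nu,Z_\nu)=F(n,1)+E\sum_{j<t_\nu}\LL F(n-j,1+S_j).
\end{equation}
We will build $F$ so that $\LL F$ is small and $F(m,0)$ is a multiple of
$1\{m=0\}$. Paths that cross $x$ then contribute a term of the form
$ER\Delta(t_\nu)$ with $\Delta$ smooth, and $L$ is the level for which this
term is negligible.

The use of two telescoping sums, one for a solution of the heat equation
and one for the centred mean excess, is a technique of
Keener~\cite{ke13}, who found the first correction for a random walk
crossing a smooth boundary. The additions needed here are a second order
excess function with an explicit constant, a change of clock that removes
the skewness of $X$, and a test function that is exact at extinction.
Section~\ref{sec:R} treats $ER\Delta(t_\nu)$ and proves
Theorem~\ref{thm:lind}. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}, and its corollaries in Section~\ref{sec:mom}.

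From now on the assumptions of Theorem~\ref{thm:main} are in force.
Constants $C,c>0$, and those implied by $O(\cdot)$, depend only on the law
of $\xi$ (and on $p$ in Corollary~\ref{cor:mom}). In
Sections~\ref{sec:R} and~\ref{sec:main}, $x$ is a multiple of $d$ and is at
least a large constant $x_0$; in particular $x\le L\le2x$. We write
$\eps=\delta(\sqrt x)$. Since $\delta(u)$ is non-increasing and
$u\delta(u)$ is non-decreasing,
\begin{equation}\label{delta}
\delta(\lambda u)\le\max\{1,1/\lambda\}\delta(u),\qquad
\delta(u)\ge c/u\quad(u\ge1).
\end{equation}
In particular $x^{-1/2}=O(\eps)$, a fact used often below.

\section{An approximation for $ER\Delta(t_\nu)$}\label{sec:R}

Let $\F_k=\sigma(Z_0,\ldots,Z_k)$, and note that $t_{k+1}$ is $\F_k$
measurable. Distance from the barrier will be measured by
\[
v(y)=\frac{y-x-d/2}{r}.
\]
Our first lemma bounds the number of vertices in generations whose size is
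close to $x$. The repeated trials argument in its proof is Hogan's, in the
form given in Lemma~2.2 of \cite{ke13}.

\begin{lem}\label{lem:occ}
There is a constant $\alpha\in(0,1]$ with the following property. If
\[
w_k=e^{\alpha t_k/x^2},\qquad
\langle f\rangle=E\sum_{k<\nu}w_kZ_kf(Z_k),
\]
then $\langle1_{[x-Dr,x]}\rangle\le CD^2$ for all $D\ge1$. Moreover,
\begin{equation}\label{occ}
\langle1\rangle\le Cx,\qquad Ew_\nu\le C,\qquad E[w_\nu;Z_\nu>x]\le C/x,
\end{equation}
and $\langle e^{\lambda v}\rangle$ is bounded in $x$ for each fixed
$\lambda>0$.
\end{lem}

\begin{proof}
We first omit the weights and start the process from $Z_0=y\in[1,x]$. Let
$f(z)=2xz-z^2/2$ for $0\le z\le2x$, and $f(z)=2x^2$ for $z>2x$. Then
$f(y+s)\le f(y)+f'(y)s-(s_-)^2/2$ for $s\ge-y$. Also $E(S_y)_-^2\ge cy$ for
all $y\ge1$, by the central limit theorem and because $P(S_y<0)>0$. Since
$f\ge0$, it follows that
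\begin{equation}\label{total}
E_y\sum_{k<\nu}Z_k\le C_1xy
\end{equation}
for a constant $C_1\ge1$.

Next we show that
\begin{equation}\label{near}
E_y\sum_{k<\nu}Z_k1\{Z_k\ge x-Dr\}\le CD^2y .
\end{equation}
Given a small constant $c_0$, this follows from \eqref{total} if
$D>c_0\sqrt x$. So suppose $D\le c_0\sqrt x$, with $c_0$ small enough that
$Dr\le x/2$, and let $j=\lceil D^2\rceil$. With one ancestor, $Z_j$ has
mean one and variance $\sigma^2j$, and the recursion
$EZ_{i+1}^3=EZ_i^3+3\sigma^2EZ_i^2+\kappa$ gives $EZ_j^3\le Cj^2$. With
$z\in[x-Dr,x]$ ancestors, $Z_j$ is a sum of $z$ such variables, and its
variance is at least $D^2r^2/2$. By the Berry--Esseen theorem,
\[
P_z(\nu\le j)\ge P_z(Z_j-z>Dr)\ge1-\Phi(\sqrt2)-C\sqrt{j/x}\ge c_1>0
\]
if $c_0$ is small, where $\Phi$ is the normal distribution function. Let
$N_D$ count the visits to $[x-Dr,x]$ before $\nu$. The Markov property at
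the $i$th visit gives $P_y(N_D\ge i+j)\le(1-c_1)P_y(N_D\ge i)$ for $i\ge1$.
Since $Z$ is a non-negative martingale, $P_y(N_D\ge1)\le2y/x$. Hence
$E_yN_D\le2jy/(c_1x)$, which proves \eqref{near}.

Now take $\alpha=1/(4C_1)$ and $Z_0=1$. For $k<\nu$,
\begin{equation}\label{wdiff}
0\le w_{k+1}-w_k\le2\alpha w_kZ_k/x^2 .
\end{equation}
Suppose $f\ge0$ and $E_y\sum_{k<\nu}Z_kf(Z_k)\le By$ for all $y\in[1,x]$.
Let $\langle f\rangle_m$ be $\langle f\rangle$ with the sum restricted to
$k<m$, and write $w_k=1+\sum_{i<k}(w_{i+1}-w_i)$. On $\{i<\nu\}$, the
conditional mean of $\sum_{i<k<\nu}Z_kf(Z_k)$ given $\F_i$ is at most
$BE[Z_{i+1}|\F_i]\le Bx$. Therefore
\[
\langle f\rangle_m\le B+2\alpha B\langle1\rangle_m/x .
\]
With $f=1$ and $B=C_1x$, this gives $\langle1\rangle_m\le2C_1x$. For
general $f$ it then gives $\langle f\rangle\le2B$, so the first assertion
follows from \eqref{near}. Summing over integers $D$ bounds
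$\langle e^{\lambda v}\rangle$. Finally, by \eqref{wdiff}, the martingale
property and Fatou's lemma, $Ew_\nu\le1+2\langle1\rangle/x^2$ and
$Ew_\nu Z_\nu\le1+2\langle1\rangle/x$. This completes \eqref{occ}.
\end{proof}

The main result of this section is the following.

\begin{thm}\label{thm:R}
If $\Delta$ is differentiable on $[0,\infty)$ and
$|\Delta(t)|+x^2|\Delta'(t)|\le e^{\alpha t/x^2}$, then
\[
|ER\Delta(t_\nu)|\le C\eps/x .
\]
Also, with $\rho(u)=|u|/x^2+\min\{|u|/x,|u|^3/x^3\}$,
\[
Ew_\nu\rho(R)\le C\eps/x^2 .
\]
\end{thm}

To prove it we need a function that equals $y-L$ above the barrier, is
nearly harmonic for $Z$ below the barrier, and decays there on the scale
$r$. Let $\phi$ be the standard normal density, and write
\[
\Pi f(v)=\int f(v+u)\phi(u)\dd u .
\]
Let $Y_k$ be a random walk with standard normal steps and $Y_0=0$, and let
$U$ be the renewal measure of its ascending ladder heights, including the
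unit atom at zero. The first ladder height has a density and exponential
moments. Its mean is $1/\sqrt2$, and its second moment divided by twice its
mean is $\beta$; see Siegmund~\cite{si79} and Chang and Peres~\cite{cp97}.
Stone's renewal theorem with exponential remainder~\cite{st65} therefore
gives
\begin{equation}\label{stone}
U[0,t]=\sqrt2\,(t+\beta)+O(e^{-\gamma t}),\qquad t\ge0,
\end{equation}
for some $\gamma\in(0,1/2]$. Define
\[
V(v)=\begin{cases}U[0,-v]/\sqrt2,&v\le0,\\0,&v>0,\end{cases}
\qquad h(v)=V(v)+v-\beta .
\]
For $v\le0$, let $T_v=\min\{k:v+Y_k>0\}$. Wald's identity gives
$h(v)=E[v+Y_{T_v}]-\beta$, and so
\begin{equation}\label{harm}
h=\Pi h\quad\mbox{and}\quad V=\Pi V\qquad\mbox{on }(-\infty,0].
\end{equation}
By \eqref{stone}, $h(v)=O(e^{\gamma v})$ on $\R$. By \eqref{harm}, $h$ is
smooth on each side of zero, and each derivative is $O(e^{\gamma v})$. Put
\[
q(v)=\frac{\sigma^2}2vh''(v)+\frac\kappa{6\sigma^2}h'''(v),\qquad v\le0,
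\]
using left derivatives at zero. The next lemma identifies the constant $b$.

\begin{lem}\label{lem:h1}
There is a function $h_1$ with $h_1=-b$ on $(0,\infty)$ and
$h_1=\Pi h_1+q$ on $(-\infty,0]$. After decreasing $\gamma$ if necessary,
$h_1(v)$ and $h_1'(v)$ are $O(e^{\gamma v})$ on each side of zero.
\end{lem}

\begin{proof}
Decrease $\gamma$ so that $q$ and $q'$ are $O(e^{\gamma v})$. Let
$Q(v)=E\sum_{k<T_v}q(v+Y_k)$ for $v\le0$, and $Q(v)=0$ for $v>0$. Split the
path at its ascending ladder epochs. By the duality lemma
(Feller~\cite{fe71}, Section~XII.2) and symmetry, the expected occupation
measure of the walk before its first ladder epoch is the reflection of $U$.
So, for $v\le0$,
\[
Q(v)=\int_{[0,-v]}\bar q(v+s)\,U(\mathrm ds),\qquad
\bar q(v)=\int_{[0,\infty)}q(v-t)\,U(\mathrm dt).
\]
The same formula for $|q|$ shows that the sum defining $Q$ converges
absolutely, and conditioning on $Y_1$ gives $Q=\Pi Q+q$ on $(-\infty,0]$.
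Both $\bar q$ and $\bar q'$ are $O(e^{\gamma v})$. Integration by parts and
\eqref{stone} give
\[
Q(v)=\sqrt2\int_v^0\bar q+O\bigl((1+|v|)e^{\gamma v}\bigr)
=b^*+O(e^{\gamma v/2}),\qquad
b^*=\sqrt2\int_{-\infty}^0\bar q=2\int_{-\infty}^0qV .
\]
Take $h_1=Q-b^*$ and halve $\gamma$. The bound for $h_1'$ follows from
$h_1=\Pi h_1+q$. It remains to show that $b^*=b$.

Let $V^*=\Pi V-V$. This function vanishes on $(-\infty,0]$ and has a
Gaussian tail. If $f$ decays exponentially at $-\infty$ and is bounded by a
polynomial, the symmetry of $\Pi$ gives
\begin{equation}\label{green}
\int_{-\infty}^0V(\Pi f-f)=\int_0^\infty fV^* .
\end{equation}
We use this twice. Let $V_j=V^{(j)}(0-)$. Then $V_0=1/\sqrt2$, and
$V_j=(-1)^j\int V\phi^{(j)}$ by \eqref{harm}. First take
$f=V'''1_{(-\infty,0)}$. Differentiating $V=\Pi V$ three times, with the
jumps at zero taken into account, shows that
$\Pi f-f=V_2\phi+V_1\phi'+V_0\phi''$ on $(-\infty,0)$. So \eqref{green}
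reads $2V_0V_2-V_1^2=0$. As $V'(-\infty)=-1$,
\begin{equation}\label{int1}
\int_{-\infty}^0Vh'''=\Bigl[VV''-\tfrac12(V')^2\Bigr]_{-\infty}^{0-}=\frac12 .
\end{equation}

Next take $f(v)=v^2h'(v)$ for $v\ne0$. The factor $v^2$ removes the point
mass from the distributional derivative of $h$. Writing $\partial$ for
$\mathrm d/\mathrm dv$ and using $\Pi(vg)=(v+\partial)\Pi g$, we get
$\Pi f=(v+\partial)^2\partial\,\Pi h$. Hence
$\Pi f-f=2vh''+h'+h'''$ on $(-\infty,0)$, and \eqref{green} reads
\begin{equation}\label{int2}
\int_{-\infty}^0V(2vh''+h'+h''')=\int_0^\infty v^2V^* .
\end{equation}
Let $I=\int_{-\infty}^0h$. As $\theta\downarrow0$,
\[
\int e^{\theta v}V^*=(e^{\theta^2/2}-1)\int e^{\theta v}V
=(e^{\theta^2/2}-1)\biggl(\frac1{\theta^2}+\frac\beta\theta+I+O(\theta)\biggr).
\]
Comparing coefficients of $\theta^2$ shows that the right side of
\eqref{int2} is $I+1/4$. Also,
\[
\int_{-\infty}^0Vh'=\int_{-\infty}^0(\beta+h)h'-\int_{-\infty}^0vh'
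=\frac{V_0^2-\beta^2}2+I=\frac14-\frac{\beta^2}2+I .
\]
With \eqref{int1} and \eqref{int2}, this gives
$\int_{-\infty}^0vVh''=(\beta^2-1)/4$. Therefore
$b^*=\sigma^2(\beta^2-1)/4+\kappa/(6\sigma^2)=b$.
\end{proof}

To pass from normal steps to generations, we need the local Edgeworth
expansion with an exponential weight in the error. The proof is the usual
Fourier argument, carried out on a shifted line.

\begin{lem}\label{lem:local}
Let $m\ge1$, $\sigma_m=\sigma\sqrt m$ and $\sigma_m\le\lambda\le\infty$. Let
$\theta=-1$, or let $\theta=1$ and $\lambda\le2\sigma_m$. Uniformly in these
parameters and in $k\in d\Z-m$, with $u=k/\sigma_m$,
\[
\frac{\sigma_m}dP\Bigl(S_m=k,\max_{i\le m}X_i\le\lambda\Bigr)
=\phi(u)-\frac{\kappa\phi'''(u)}{6\sigma^3\sqrt m}
+O\biggl(\frac{\delta(\sqrt m)}{\sqrt m}e^{-\theta u}\biggr).
\]
\end{lem}

\begin{proof}
For bounded $m$ every term is $O(e^{-\theta u})$, the left side by Markov's
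inequality. So let $m$ be large. For $z=\theta+it$, put
$\Lambda(z)=E[e^{zX/\sigma_m};X\le\lambda]$. The left side equals
\[
\frac1{2\pi}\int_{|t|\le\pi\sigma_m/d}\Lambda(z)^me^{-zu}\dd t .
\]
On $\{X\le\lambda\}$ the real part of $w=zX/\sigma_m$ is at most $2$, so
$e^w$ differs from its cubic Taylor polynomial by
$O(\min\{|w|^3,|w|^4\})$. On $\{X>\lambda\}$ that polynomial is $O(|w|^3)$.
Thus
\[
\Lambda(z)=1+\frac{z^2}{2m}+\frac{\kappa z^3}{6\sigma_m^3}
+O\bigl(|z|^4\delta(\sqrt m)m^{-3/2}\bigr).
\]
For $|t|\le m^{1/10}$, this and \eqref{delta} give
\[
\Lambda(z)^m=e^{z^2/2}\biggl(1+\frac{\kappa z^3}{6\sigma^3\sqrt m}
+O\bigl(|z|^6\delta(\sqrt m)m^{-1/2}\bigr)\biggr).
\]
In particular $\Lambda(\theta)^m\le C$. The ratio
$\Lambda(z)/\Lambda(\theta)$ is the characteristic function, at
$t/\sigma_m$, of a law whose masses are bounded below on a fixed finite set
with differences generating $d\Z$. So its modulus is at most
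$e^{-ct^2/m}$ for $|t|\le\pi\sigma_m/d$, and the range $|t|>m^{1/10}$
contributes $O(e^{-cm^{1/5}}e^{-\theta u})$. The lemma follows, since
$(2\pi)^{-1}\int_\R z^je^{z^2/2-zu}\dd t=(-1)^j\phi^{(j)}(u)$.
\end{proof}

Now define
\[
H(y)=rh(v(y))+h_1(v(y)),\qquad y\in\Z .
\]
Then $H(y)=y-L$ for $y\ge x+d$. Also $|H(y)|\le Cr\Psi(v(y))$, where
$\Psi(v)=e^{\gamma v}$ for $v\le0$ and $\Psi(v)=1+v$ for $v>0$. The
function $\Psi$ is increasing and $1$-Lipschitz, and
$\Psi(v)\le Ce^{\gamma v}$. For $1\le y\le x$, let
$J_y=\{\max_{i\le y}X_i>r\}$ and
\[
e_0(y)=E[H(y+S_y);J_y^c]-H(y),\qquad e_1(y)=E[|H(y+S_y)|;J_y].
\]

\begin{lem}\label{lem:H}
We have
$\displaystyle E\sum_{k<\nu}w_k\bigl(|e_0(Z_k)|+e_1(Z_k)\bigr)\le C\eps/x$.
\end{lem}

\begin{proof}
Fix $y$ and write $v=v(y)<0$. Decompose $S_y=\bar S_y+B_y$, where
$B_y=\sum_{i\le y}X_i1\{X_i>r\}$. The variable $\bar X=X1\{X\le r\}$ has
mean at most zero and second moment at most $\sigma^2$, so
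$Ee^{\gamma\bar X/r}\le1+C/x$. Also, for $0\le i\le3$,
$m_i=E[X^i;X>r]\le C\eps r^{i-3}$. Hence
\begin{equation}\label{expmom}
Ee^{\gamma\bar S_y/r}\le C,\qquad
E[e^{\gamma\bar S_y/r};J_y]\le Cym_0\le Cy\eps/r^3 .
\end{equation}

Consider $e_1$ first. We have
$\Psi(v+S_y/r)\le\Psi(v/2+\bar S_y/r)+(B_y/r-|v|/2)_+$. For $t\ge0$, the
sequence $i\mapsto E(B_i-t)_+$ vanishes at zero and is convex, because the
summands of $B_i$ are non-negative and i.i.d. So \eqref{expmom} gives
\[
e_1(y)\le\frac{Cy}x\Bigl(\eps e^{\gamma v/2}+E(B_x-r|v|/2)_+\Bigr).
\]
The variable $B_x$ is either zero or larger than $r$. For a number $B>r$,
the function $y\mapsto(B-r|v(y)|/2)_+$ is at most $B$ and vanishes for
$y<x-2B$. By Lemma~\ref{lem:occ}, its bracket $\langle\cdot\rangle$ is at
most $CB^3/r^2$. Since $EB_x^3\le xm_3+3x^2m_2m_1+x^3m_1^3\le Cx\eps$,
\[
E\sum_{k<\nu}w_ke_1(Z_k)\le\frac Cx\bigl(\eps+EB_x^3/r^2\bigr)\le C\eps/x .
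\]

For $e_0$, it is enough by Lemma~\ref{lem:occ} to prove that
\begin{equation}\label{e0}
|e_0(y)|\le C\eps\,(y/x)\,e^{\gamma v/2}.
\end{equation}
By \eqref{expmom}, $|e_0(y)|\le Cre^{\gamma v}$. This implies \eqref{e0} if
$y<x/2$, for then $|v|\ge c\sqrt x$. Let $y\ge x/2$. Apply
Lemma~\ref{lem:local} with $m=y$, $\lambda=r$ and both values of $\theta$,
and expand the main terms in
\[
y/x-1=\sigma^2v/r+d/(2x).
\]
For $k\in d\Z-y$, now with $u=k/r$, this gives
\begin{equation}\label{kernel}
\frac rdP(S_y=k,J_y^c)=\phi(u)
+\frac1r\biggl(\frac{\sigma^2v}2\phi''(u)-\frac\kappa{6\sigma^2}\phi'''(u)\biggr)
+O\biggl(\frac{\eps(1+v^2)}re^{-|u|}\biggr).
\end{equation}
Multiply by $(d/r)H(y+k)=(d/r)[rh(v+u)+h_1(v+u)]$ and sum over $k$. Since
$\gamma\le1/2$, the error in \eqref{kernel} contributes
$O(\eps(1+v^2)e^{\gamma v})$.

The points $v+u$ run over $(d/r)(\Z+1/2)$. They are the midpoints of cells
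of length $d/r$, and no cell contains zero in its interior. So the
midpoint rule applies in spite of the jumps of $h$ and $h_1$. It shows that
the sum for $h(v+u)\phi(u)$ is $\Pi h(v)+O(r^{-2}e^{\gamma v})$. The sums of
order one differ from the corresponding integrals by
$O((1+|v|)e^{\gamma v}/r)$, and the product of $h_1$ with the $1/r$ term
in \eqref{kernel} contributes the same amount. Since
$\int h(v+u)\phi^{(j)}(u)\dd u=(-1)^jh^{(j)}(v)$, we obtain
\[
E[H(y+S_y);J_y^c]=r\Pi h(v)+q(v)+\Pi h_1(v)
+O\bigl(\eps(1+v^2)e^{\gamma v}\bigr).
\]
By \eqref{harm} and Lemma~\ref{lem:h1}, the main terms add up to $H(y)$.
This proves \eqref{e0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Let $e(y)=EH(y+S_y)-H(y)$, so that $|e|\le|e_0|+e_1$. Sum the increments of
$\Delta(t_k)H(Z_k)$ and condition each on $\F_k$ to get
\[
E\Delta(t_\nu)H(Z_\nu)-\Delta(0)H(1)
=E\sum_{k<\nu}\Bigl(\bigl[\Delta(t_{k+1})-\Delta(t_k)\bigr]H(Z_k)
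+\Delta(t_{k+1})e(Z_k)\Bigr).
\]
The sums converge absolutely because $\langle1\rangle<\infty$. As
$w_{k+1}\le Cw_k$ for $k<\nu$, the first part of the right side has
magnitude at most $Cx^{-2}\langle|H|\rangle\le Cr/x^2\le C\eps/x$. The
second part is $O(\eps/x)$ by Lemma~\ref{lem:H}. On the left,
$H(Z_\nu)=R$ if $Z_\nu>x$, while $H(0)$ and $H(1)$ are $O(e^{-c\sqrt x})$.
Since $Ew_\nu\le C$, the first assertion follows.

For the second, let $1\le y\le x$, and consider a step to $z=y+S_y>x$. On
$J_y$ we use $\rho(z-L)\le2|H(z)|/x$. On $J_y^c$ we use
$|z-L|\le Cr(1+v(z))$, which gives
$\rho(z-L)\le Cx^{-3/2}e^{\gamma v(z)}$. By \eqref{expmom},
\[
E[\rho(y+S_y-L);y+S_y>x]\le2e_1(y)/x+Cx^{-3/2}e^{\gamma v(y)} .
\]
Now $e^{\gamma v(y)/2}\le Cy/x$ for $1\le y\le x$. Summing over the
generation at which the barrier is crossed,
\[
Ew_\nu\rho(R)\le C\eps/x^2+Cx^{-5/2}\langle e^{\gamma v/2}\rangle
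\le C\eps/x^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lind}]
Since $Et_\nu<\infty$, Wald's identity and \eqref{bfs} give $EZ_\nu=1$. So
$ER=1-LP(W>x)$. By Theorem~\ref{thm:R} with $\Delta=1$, this is
$O(\eps/x)$, and therefore $1/P(W>x)=L+O(\eps)$.
\end{proof}

\section{An approximation for $P(W_n\le x)$}\label{sec:main}

For integers $m$ and $y\ge0$, let $g(m,y)$ be the probability that $y$
independent copies of $\T$ have $m$ vertices in total. This is also the
probability that the walk $y+S_j$ first hits zero at time $m$. Thus
$g(m,0)=1\{m=0\}$, and $\LL g(m,y)=0$ for $y\ge1$. By the formula of
Dwass~\cite{dw69},
\begin{equation}\label{dwass}
g(m,y)=\frac ymP(S_m=-y),\qquad m\ge1 .
\end{equation}
The Brownian analogue of $g$ is
\[
\psi(s,z)=\frac z{\sqrt{2\pi s^3}}e^{-z^2/(2s)},\qquad s>0,
\]
with $\psi(s,z)=0$ for $s\le0$. Away from the origin, $\psi$ is smooth and
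solves $\psi_s=\psi_{zz}/2$. The next lemma shows that the skewness of $X$
can be absorbed by replacing $m$ with $m-ay$, where
\[
a=\frac\kappa{3\sigma^4}\ge0 .
\]

\begin{lem}\label{lem:g}
Uniformly for $m\ge1$ and $y\ge0$ with $m\equiv y\pmod d$, and with
$u=y/(\sigma\sqrt m)$,
\[
g(m,y)/d=\psi(m-ay,y/\sigma)+O\bigl(\delta(\sqrt m)\,m^{-3/2}ue^{-u}\bigr).
\]
\end{lem}

\begin{proof}
By \eqref{dwass} and Lemma~\ref{lem:local}, with $\theta=-1$ and
$\lambda=\infty$,
\[
\frac{mg(m,y)}d=u\phi(u)\biggl(1-\frac{\kappa(u^3-3u)}{6\sigma^3\sqrt m}\biggr)
+O\bigl(\delta(\sqrt m)\,m^{-1/2}ue^{-u}\bigr).
\]
Put $\tau=ay/m=a\sigma u/\sqrt m$. The main term here is
$\psi(1,u)-\tau\psi_s(1,u)$, and
$m\psi(m-ay,y/\sigma)=\psi(1-\tau,u)$. Either $\tau\le1/2$ or $u$ is bounded
below by a positive constant. In both cases
$|\psi_{ss}(s,u)|\le Ce^{-u^2/4}$ for $1-\tau\le s\le1$. So the Taylor
remainder is $O(u^2e^{-u^2/4}/m)$, which is small enough by \eqref{delta}.
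\end{proof}

To account for the barrier, use the method of images and define
\[
K(s,z)=\sum_{j\in\Z}\psi(s,z+2j).
\]
This function is odd in $z$ about both $0$ and $1$. For $s>0$, Poisson
summation gives $K(s,z)=\sum_{k\ge1}\pi k\sin(\pi kz)e^{-\pi^2k^2s/2}$, and
by \eqref{theta},
\begin{equation}\label{Kz}
\psi_z(s,0)=(2\pi s^3)^{-1/2},\qquad
K_z(s,0)=(2\pi s^3)^{-1/2}\,\Theta(s^{-1/2}).
\end{equation}

Let $N=L^2/\sigma^2$ and $\vartheta=\min\{1/8,\alpha/\sigma^2\}$. Put
$\omega(s)=\exp(-\vartheta s-\vartheta/\sqrt s)$ for $s>0$, and
$\omega(s)=0$ for $s\le0$. The two series for $K$ show that the following
functions, and their derivatives of order at most four, are $O(\omega(s))$
on the sets indicated:
\begin{equation}\label{bounds}
\begin{aligned}
K-\psi&\quad\mbox{on }(-\infty,1]\times[-1,7/4];\\
K&\quad\mbox{on }[1/2,\infty)\times\R\mbox{ and on }\R\times[1/2,7/4];\\
\psi&\quad\mbox{on }[1/2,3]\times\R .
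\end{aligned}
\end{equation}
Directly from its definition, we also have
\begin{equation}\label{psifar}
\psi(s',z)\le C\omega(s),\qquad s'\le s\le3,\ z\ge3/2 .
\end{equation}
For $t\ge0$, write $\Omega_t=\omega(n/N)e^{\alpha t/x^2}$. Since
$\vartheta/N\le\alpha/x^2$,
\begin{equation}\label{Omega}
\omega(s)\le C\Omega_t\qquad\mbox{if}\quad\frac{n-t}N-1\le s\le\frac{n-t}N .
\end{equation}

Fix smooth functions $\eta$ and $\chi$ with values in $[0,1]$. We require
$\eta(z)=1$ for $z\le3/2$ and $\eta(z)=0$ for $z\ge7/4$, and $\chi(s)=1$ for
$s\le1$ and $\chi(s)=0$ for $s\ge2$. For a function $f(s,z)$, define
\[
\tilde f(m,y)=\eta(y/L)\,f\biggl(\frac{m-ay}N,\frac yL\biggr).
\]

\begin{lem}\label{lem:heat}
Suppose $f$ is smooth and solves $f_s=f_{zz}/2$ on
$[m/N-1/2,m/N]\times[0,7/4]$, and that $f$ and its derivatives of order at
most four are bounded by $B$ there. Then, for $y\ge1$,
\[
|\LL\tilde f(m,y)|\le CB\bigl(\eps x^{-3}+x^{-2}1\{y>3L/2\}\bigr).
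\]
\end{lem}

\begin{proof}
We have $\tilde f(m,y)=f^*(m/N,y/L)$, where
$f^*(s,z)=\eta(z)f(s-a\sigma^2z/L,z)$. For large $x$, the derivatives of
$f^*$ of order at most four are $O(B)$ on
$[(m-1)/N,m/N]\times[0,\infty)$. Expand to third order in the increment
$D=(-1/N,X/L)$. The remainder is $O(B\min\{|D|^3,|D|^4\})$, and its mean is
$O(B\delta(x)x^{-3})$. Since $EX=0$, $\sigma^2/L^2=1/N$ and
$\delta(x)\le\eps$,
\[
\LL\tilde f(m,y)=\frac1N\Bigl(\frac12f^*_{zz}-f^*_s\Bigr)
+\frac\kappa{6L^3}f^*_{zzz}+O(B\eps x^{-3}).
\]
This is always $O(Bx^{-2})$. If $y\le3L/2$, the cutoff plays no role, so
$f^*_s=f_s$,
\[
f^*_{zz}=f_{zz}-\frac{2a\sigma^2}Lf_{sz}+O(Bx^{-2}),\qquad
f^*_{zzz}=f_{zzz}+O(B/x).
\]
Using $f_s=f_{zz}/2$ and $f_{sz}=f_{zzz}/2$, we get
\[
\LL\tilde f(m,y)=\biggl(\frac\kappa6-\frac{a\sigma^4}2\biggr)\frac{f_{zzz}}{L^3}
+O(B\eps x^{-3}),
\]
and the coefficient vanishes by the choice of $a$.
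\end{proof}

Our test function is $\tilde K$, with its singularity at the origin
replaced by the exact hitting probability. Let $G=Ng/d$ and
\[
F(m,y)=\tilde K(m,y)+\chi(m/N)\bigl[G(m,y)-\tilde\psi(m,y)\bigr].
\]
For fixed $x$ this function is bounded, by \eqref{bounds}. Since $K$ and
$\psi$ vanish when $z=0$,
\begin{equation}\label{Fzero}
F(m,0)=(N/d)1\{m=0\}.
\end{equation}

We will use the following consequence of Lemma~\ref{lem:g}. Suppose
$m\equiv y\pmod d$ and $m\le3N$, and that either $m\ge N$ or $y>x$. Then
\begin{equation}\label{Gpsi}
\biggl|G(m,y)-\psi\biggl(\frac{m-ay}N,\frac yL\biggr)\biggr|
\le\frac{C\eps}x\,\omega(m/N).
\end{equation}
Indeed, both terms on the left vanish if $m\le0$. Otherwise put $s=m/N$. By
scaling, the second term is $N\psi(m-ay,y/\sigma)$, and
$\delta(\sqrt m)\le C\eps s^{-1/2}$ by \eqref{delta}. So the left side is
at most $C\eps x^{-1}s^{-2}e^{-u/2}$, where $u=y/(L\sqrt s)$. This gives
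\eqref{Gpsi} at once if $1\le s\le3$. If $y>x$, it does so because
$u\ge1/(2\sqrt s)$.

\begin{lem}\label{lem:inside}
For $n\equiv1\pmod d$, $EF(n-t_\nu,Z_\nu)=F(n,1)+O(\Omega_0\eps x^{-2})$.
\end{lem}

\begin{proof}
Let $m=n-t$ with $t\ge0$, and let $y\ge1$ with $y\equiv m\pmod d$. We claim
that
\begin{equation}\label{LF}
|\LL F(m,y)|\le C\Omega_t\bigl(\eps x^{-3}+x^{-2}1\{y>3L/2\}\bigr).
\end{equation}
Recall that $\LL G=0$. If $m\le N$, then $\LL F=\LL\tilde f$ with
$f=K-\psi$. If $m\ge2N+1$, then $\LL F=\LL\tilde K$. In these two cases
\eqref{LF} follows from Lemma~\ref{lem:heat}, \eqref{bounds} and
\eqref{Omega}. If $N<m<2N+1$, then
\[
\LL F=\LL\tilde K-\chi\Bigl(\frac{m-1}N\Bigr)\LL\tilde\psi
+\Bigl[\chi\Bigl(\frac{m-1}N\Bigr)-\chi\Bigl(\frac mN\Bigr)\Bigr](G-\tilde\psi).
\]
The first two terms are handled in the same way. In the last, the factor in
brackets is $O(x^{-2})$, and \eqref{Gpsi} and \eqref{psifar} give
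$|G-\tilde\psi|\le C\Omega_t(\eps/x+1\{y>3L/2\})$. This proves \eqref{LF}.

Since $1+S_j\equiv n-j\pmod d$, we can use \eqref{LF} in \eqref{tele}. Group
the indices $j$ into the blocks $t_k\le j<t_{k+1}$, $k<\nu$. Block $k$ has
$Z_k$ terms, and $\Omega_j\le C\Omega_0w_k$ for each of them. If
$j=t_k+i$ lies in this block, then $i\le x$, and $1+S_j>3L/2$ forces
$S_j-S_{t_k}>x/2$. Given $\F_k$, this has probability at most
$8E|S_i|^3/x^3\le Cx^{-3/2}$. So the expected sum in \eqref{tele} has
magnitude at most
\[
C\Omega_0\langle1\rangle(\eps x^{-3}+x^{-7/2})\le C\Omega_0\eps x^{-2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:outside}
For $n\equiv1\pmod d$,
$E[F(n-t_\nu,Z_\nu);Z_\nu>x]=O(\Omega_0\eps x^{-2})$.
\end{lem}

\begin{proof}
Let $m=n-t$ with $t\ge0$, and let $y>x$ with $y\equiv m\pmod d$. Put
$s=m/N$, $s'=(m-ay)/N$ and $z=y/L\ge1/2$. Then
\[
F(m,y)=\eta(z)K(s',z)+\chi(s)\bigl[G(m,y)-\psi(s',z)\bigr]
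+\chi(s)\bigl(1-\eta(z)\bigr)\psi(s',z).
\]
The middle term is $O(\Omega_t\eps/x)$ by \eqref{Gpsi}. If $z\le3/2$, the
last term vanishes and $0\le s-s'\le C/x$. Since $K$ is odd about $z=1$,
\eqref{bounds} and \eqref{Omega} then give
\[
K(s',z)=K_z(s,1)(z-1)+O\bigl(\Omega_t(|z-1|/x+|z-1|^3)\bigr).
\]
If $z>3/2$, the first and last terms are $O(\Omega_t)$, by \eqref{bounds},
\eqref{psifar} and \eqref{Omega}, and $\rho(y-L)\ge c(z-1)\ge c/2$. In both
cases,
\[
F(n-t,y)=\frac{y-L}LK_z\Bigl(\frac{n-t}N,1\Bigr)
+O\bigl(\Omega_t[\rho(y-L)+\eps/x]\bigr).
\]
By \eqref{bounds} and \eqref{Omega}, Theorem~\ref{thm:R} applies to
$\Delta(t)=K_z((n-t)/N,1)/(C\Omega_0)$ if $C$ is large. Set $t=t_\nu$ and
$y=Z_\nu$, so that $\Omega_t=\Omega_0w_\nu$, and integrate over
$\{Z_\nu>x\}$. The two assertions of that theorem and the last bound in
\eqref{occ} show that each of the three terms contributes
$O(\Omega_0\eps x^{-2})$.
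\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\ge x_0$ and $s=n/N$. By \eqref{Fzero} and the last two lemmas,
\begin{equation}\label{joint}
(N/d)P(|\T|=n,W\le x)=F(n,1)+O\bigl(\omega(s)\eps x^{-2}\bigr).
\end{equation}
With $s$ fixed, let $f=K-\chi(s)\psi$. Then
$F(n,1)=\chi(s)G(n,1)+f(s-a/N,1/L)$. The function $f$ is odd in $z$. By
\eqref{bounds} and \eqref{Omega}, its derivatives of order at most four are
$O(\omega(s))$ on $[s-a/N,s]\times[-1,1]$. Write
$\Theta_*=\Theta(s^{-1/2})=\Theta(\ell(x)/(\sigma\sqrt n))$ and
$G_*=L^{-1}(2\pi s^3)^{-1/2}$. Taylor expansion and \eqref{Kz} give
\[
F(n,1)=\chi(s)G(n,1)+G_*\bigl(\Theta_*-\chi(s)\bigr)+O\bigl(\omega(s)x^{-3}\bigr).
\]
The bound for $f_z(s,0)$ also shows that
$|\Theta_*-\chi(s)|\le Cs^{3/2}\omega(s)$. By Lemma~\ref{lem:g} with $y=1$,
\[
(N/d)P(|\T|=n)=G(n,1)=G_*\bigl(1+O(\delta_n/\sqrt n)\bigr).
\]
Dividing \eqref{joint} by this, we find for large $n$ that
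\[
|P(W_n\le x)-\Theta_*|
\le Cs^{3/2}\omega(s)\biggl(\frac{\delta_n}{\sqrt n}+\frac\eps x\biggr).
\]
Now $s$ is within constant factors of $n/x^2$. So $1/x\le C\sqrt{s/n}$, and
$\eps\le C\delta_n(1+s^{1/4})$ by \eqref{delta}. The right side is therefore
at most $C\delta_nn^{-1/2}\omega(s)^{1/2}$, which is the required bound.

For $x<x_0$, the case just proved and monotonicity give
$P(W_n\le x)=O(e^{-cn})$, and $\Theta(\ell(x)/(\sigma\sqrt n))=O(e^{-cn})$ by
\eqref{theta}. Since $\delta_n\ge cn^{-1/4}$, the theorem holds for these
$x$ too, after decreasing $c$.
\end{proof}

\section{An approximation for $EW_n^p$}\label{sec:mom}

The moments are found by integrating Corollary~\ref{cor:edge}, so we prove
that result first. By \eqref{theta}, the functions
$\min\{\Theta,1-\Theta\}$, $\Theta'$, $\Theta''$ and $\Theta'''$ are all
$O(e^{-s-1/s})$ on $(0,\infty)$.

\begin{proof}[Proof of Corollary~\ref{cor:edge}]
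Let $y=As$ and $x=d\lfloor y/d\rfloor$, so that
$P(W_n\le y)=P(W_n\le x)$. Suppose first that $y$ exceeds a large constant
$y_0$. Then $y/2\le\ell(x)\le2y$, and
\[
\frac{\ell(x)}A-s=\frac{\beta\sigma\sqrt s}{\sqrt A}
+\frac{b+d/2-d\{As/d\}}A+O\bigl(s^{-1/2}A^{-3/2}\bigr).
\]
This difference is $O(\sqrt{s/A})$, and its square is
$\beta^2\sigma^2s/A+O(\sqrt s\,A^{-3/2})$. Expanding $\Theta(\ell(x)/A)$ to
second order about $s$ gives the stated terms, with remainder
$O(A^{-3/2}e^{-cs-c/s})$. Since $A^{-1/2}=O(\delta_n)$, the result follows
from Theorem~\ref{thm:main}.

If $y\le y_0$, then $1/s\ge A/y_0$, and every explicit term of the expansion
is $O(A^{-2}e^{-c/s})$. So is $P(W_n\le y)$, which vanishes for $y<d$ and is
$O(e^{-cn})$ for $d\le y\le y_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mom}]
Substitute Corollary~\ref{cor:edge} in
\[
EW_n^p=A^p\int_0^\infty ps^{p-1}\bigl(1-P(W_n\le As)\bigr)\dd s .
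\]
The remainder contributes $O(\delta_nA^{p-1})$. The function
$s\mapsto1/2-\{As/d\}$ has a primitive that is $O(1/A)$, so integration by
parts shows that the term containing it contributes $O(A^{p-2})$. For the
other terms,
\[
\int_0^\infty s^{p-1/2}\Theta'(s)\dd s=\mu_{p-1/2},\quad
\int_0^\infty s^{p-1}\Theta'(s)\dd s=\mu_{p-1},\quad
\int_0^\infty s^p\Theta''(s)\dd s=-p\mu_{p-1}.
\]
This proves the first formula. Equation \eqref{mean} is the case $p=1$,
by \eqref{bdef} and the values $\mu_1=\sqrt{\pi/2}$,
$\mu_{1/2}=-2^{-9/4}\Gamma(1/4)\zeta(1/2)$ and $\mu_0=1$.
\end{proof}

\end{document}
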